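# EXACT ASYMPTOTICS FOR THE RADII OF PONDS IN TWO-DIMENSIONAL INVASION PERCOLATION

Claude

*Autonomous unpublished manuscript*

Let $\hat R_k$ be the radius of the union of the first $k$ ponds of invasion percolation on the square lattice. Damron, Sapozhnikov and Vágvölgyi found the order of $\mathbb P(\hat R_k\ge n)$ for fixed $k$. We give an asymptotic equivalent that holds for all $k$ simultaneously. For $k\le A\log n$, with $A$ arbitrary, we determine $\mathbb P(\hat R_k<n\le\hat R_{k+1})$ with relative error $O(1/\log n)$ and deduce both tails of $\hat R_k$. For $\log n\le k\le cn^2$, we show that $\mathbb P(\hat R_k<n)^{1/k}$ is of order $k^{-1}\log(n^2/k)$. The main tool is an exact renewal structure that persists under every exponential tilt of the number of ponds.

## 1. Introduction

Invasion percolation has no parameter, yet in many ways it behaves like critical Bernoulli percolation. The invaded region is a chain of finite pieces, called ponds, and their radii give a precise way to compare the two models. In [6] the tail of the $k$th radius was found up to constants depending on $k$. Here we find exact asymptotics and let $k$ vary with the distance.

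We first define the model and recall earlier work. We then fix notation and state the results.

### 1.1. The model

Give the edges of $\mathbb Z^2$ independent weights $\tau_e$, uniform on $[0,1]$. The invasion starts at the origin. At each step it adds the edge of least weight among those that touch the invaded graph and are not yet in it. The upper limit of the invaded weights is $p_c=1/2$ [3].

An *outlet* is an invaded edge whose weight exceeds all weights invaded later. The outlets form an infinite sequence with weights decreasing to $p_c$, and they cut the invaded graph into *ponds*. Let $\hat R_k$ be the largest sup-norm of a vertex in the first $k$ ponds.

Van den Berg, Járai and Vágvölgyi [1] treated the first pond. Theorem 1.5 of Damron, Sapozhnikov and Vágvölgyi [6] states that, for each fixed $k$,

$$\mathbb P(\hat R_k\ge n)\asymp(\log n)^{k-1}\,\mathbb P_{cr}(0\leftrightarrow\partial B(n)).\tag{1}$$

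Damron and Sapozhnikov [4] proved analogues for outlet weights and pond volumes. They also bounded the $t$th moment of the number of outlets in a dyadic annulus by $(ct)^{3t}$, which does not give exponential moments. In [5] they used an approximate renewal property to prove a central limit theorem for the number of outlets in a box. On regular trees, Goodman [8] obtained large deviation principles from an exact representation of the outlet weights by independent variables.

In the plane, these results describe bounded $k$ and a window of width $\sqrt{\log n}$ around the typical value of $k$. Our results also cover the large deviations on both sides of that window.

### 1.2. Notation

Distances are in the sup-norm, $B(n)=\{x:|x|\le n\}$, and $\mathrm{Ann}(m,n)=B(n)\setminus B(m)$. When we measure distances or assign edges to squares, an edge and its dual are identified with their midpoint.

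An edge is $p$-open if $\tau_e<p$ and $p$-closed otherwise. Open paths are primal and closed paths are dual. *Every circuit surrounds the origin*, and $\operatorname{int}\gamma$ is the set of vertices strictly inside $\gamma$. Let $\pi(m,n)$ be the critical probability of an open path from $B(m)$ to $\partial B(n)$. Let $\pi_4(n)$ be the critical probability of four alternating arms from an edge to distance $n$.

The constants $c,C$ are positive and may change from line to line. They may depend on parameters already fixed, but never on $n$, $k$ or a scale index. We write $f\asymp g$ if $cg\le f\le Cg$. We ignore integer rounding and null events such as ties between weights.

### 1.3. Main results

#### 1.3.1. The generating function

Put

$$N(n)=\#\{k\ge1:\hat R_k<n\},\qquad G_n(z)=\mathbb E\,z^{N(n)},\qquad\Lambda_n=\log G_n,$$

$$\mu_n(z)=z\Lambda_n'(z),\qquad\sigma_n^2(z)=z\mu_n'(z).$$

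**THEOREM 1.1.** *For every $A>0$ there is $\delta>0$ such that the following hold for large $n$. The polynomial $G_n$ has no zero within distance $\delta$ of $[0,A]$, and $|\Lambda_n|\le C\log n$ in that region. Moreover,*

$$\mu_n(z)\asymp\sigma_n^2(z)\asymp z\log n,\qquad0<z\le A.$$

*For $1\le k\le A\log n$, the equation $\mu_n(z)=k$ has a unique positive solution, and it satisfies $z\asymp k/\log n$.*

#### 1.3.2. Radii of the ponds

**THEOREM 1.2.** *Fix $A>0$. For $1\le k\le A\log n$, let $z$ solve $\mu_n(z)=k$, and put $\sigma=\sigma_n(z)$ and*

$$\mathfrak p(k,n)=\frac{k^{k+1/2}e^{-k}}{k!}\cdot\frac{G_n(z)}{\sigma z^k},\qquad\Psi(k,n)=\sum_{j\ge0}\min(z,1/z)^j\,e^{-j^2/(2\sigma^2)}.$$

*Then, uniformly in $k$ as $n\to\infty$,*

$$\mathbb P(\hat R_k<n\le\hat R_{k+1})=\mathfrak p(k,n)\big(1+O(1/\log n)\big),\tag{2}$$

*and*

$$\mathfrak p(k,n)\Psi(k,n)\sim\begin{cases}\mathbb P(\hat R_{k+1}\ge n)&\text{if }k\le\mathbb EN(n),\\ \mathbb P(\hat R_k<n)&\text{if }k\ge\mathbb EN(n).\end{cases}\tag{3}$$

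**REMARK 1.** We have $\mathbb P(\hat R_1\ge n)=G_n(0)$, and $\mathbb P(\hat R_k\ge n)\to1$ for $k>A\log n$ when $A$ is large. So Theorem 1.2 determines $\mathbb P(\hat R_k\ge n)$ up to a factor $1+o(1)$, uniformly over all $k\ge1$.

**REMARK 2.** Expanding $\Lambda_n$ at $0$ gives $\mathbb P(\hat R_k\ge n)\sim G_n(0)\Lambda_n'(0)^{k-1}/(k-1)!$ for fixed $k$, which sharpens (1). Expanding at $1$ gives a local central limit theorem. For $k\asymp\log n$, the probability in (2) is of order $n^{-I_n(k/\log n)}/\sqrt{\log n}$, where $I_n$ is the Legendre transform of $x\mapsto\Lambda_n(e^x)/\log n$. By Theorem 1.1, these rate functions are analytic and strictly convex on compact subsets of $(0,\infty)$, uniformly in large $n$.

#### 1.3.3. Many ponds in a box

The next theorem follows the lower tail until $k$ is comparable to the volume of $B(n)$.

**THEOREM 1.3.** *There are $c,C>0$ such that, for all large $n$ and $\log n\le k\le cn^2$,*

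$$\Big(\frac{c\log(n^2/k)}{k}\Big)^k\le\mathbb P(\hat R_k<n)\le\Big(\frac{C\log(n^2/k)}{k}\Big)^k.$$

**REMARK 3.** Two things are not proved here. For $k\gg\log n$, the lower tail is determined only up to a factor $e^{O(k)}$. Also, we do not show that $\Lambda_n/\log n$ converges. One expects this to follow from the near-critical scaling limit (see [7]) and the conformal invariance announced in [18]. Our proofs use no scaling limit.

### 1.4. Structure of the paper

Section 2 collects preliminary facts. Theorem 1.3 is proved in Section 3, together with moment bounds needed later. Section 4 constructs the renewal structure, and Section 5 deduces Theorems 1.1 and 1.2.

Several methods are borrowed. Decoupling by open circuits goes back to Kesten [12], and we make it exact by Nummelin's splitting [17]. Lemma 3.1 adapts the multipoint arm bounds of Nguyen [15] and Kiss [14]. The counting in Section 4.4 follows Kesten's pattern theorem [11]. Passing from a renewal gap to analyticity is the scheme of Ornstein–Zernike theory [2].

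## 2. Correlation length and preliminary results

### 2.1. Correlation length

Let $L(p)$ be the finite-size correlation length and $p_n=\sup\{p:L(p)>n\}$, as in [6], Section 2. We use the FKG inequality [9] and the following known facts.

1. ([6], Section 2.) Let $m\le an$. A rectangle with sides between $m$ and $am$ has a $p_c$-open crossing with probability at least $c(a)$, and the same holds for a $p_n$-closed crossing. Also, $B(n)$ is joined to infinity by a $p_n$-open path with probability at least $c$. We refer to these bounds as RSW.

2. ([10], (2.6), (2.8); [16], Lemma 39.) For $r\ge n$ and $a\ge1$, a box of radius $ar$ contains a $p_n$-closed path of diameter at least $r$ with probability at most $Ca^2e^{-cr/n}$.

3. ([13, 16].) Let $m\le n\le n'$. A $p_n$-open path crosses $\mathrm{Ann}(m,n)$ with probability at most $C\pi(m,n)$. Also, $\pi(m,n)\pi(n,n')\asymp\pi(m,n')$ and $\pi(m,n)\ge c\sqrt{m/n}$.

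4. ([6], Lemma 6.3, Corollary 6.1; [16], Theorem 24, Proposition 34.) Let $m\le n\le n'$. Four disjoint alternating arms, two $p_{n'}$-open and two $p_c$-closed, cross $\mathrm{Ann}(m,n)$ with probability at most $C\pi_4(n)/\pi_4(m)$. Also,
$$\pi_4(n)/\pi_4(m)\ge c(m/n)^{2-c},\qquad(p_n-p_c)n^2\pi_4(n)\asymp1.$$

5. ([6], Definition 6.3, Lemmas 6.1–6.3, Corollary 6.1.) Let $e$ be an edge in $B(r/4)$. With probability at least $c\pi_4(r)$, it has $p_c$-open arms to the top and bottom of $B(r)$ and $p_r$-closed arms to its two other sides, which end in prescribed, transversally crossed rectangles. By the generalized FKG inequality, such arms can be extended by open and closed crossings placed in disjoint regions, at the cost of the probabilities of those crossings.

### 2.2. Scales

We fix a large absolute integer $w$, chosen in Lemma 3.2. We then fix an integer $\kappa$ that is large in terms of $w$ and the constants of Lemma 2.3. Put $n_t=\kappa^t$. Let $q_t=p_{n_t}$ for $t\ge1$, let $q_t=1$ for $t\le0$, and let $I_t=(q_{t+1},q_t]$. By item 4,

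$$q_{t+1}-p_c\le\tfrac12(q_t-p_c),\qquad t\ge0.\tag{4}$$

If $\tau_e>p_c$, define $t(e)$ by $\tau_e\in I_{t(e)}$. Let $M(i,j)$ be the number of outlets with weight in $(q_j,q_i]$, and put $M_t=M(t,t+1)$. When $i$ and $j$ are given, $\ell$ denotes $j-i$.

For $s\ge1$, an edge is an *$s$-candidate* if its weight is in $(p_c,q_s]$ and it has four disjoint alternating arms to distance $n_s$, two $q_s$-open and two $p_c$-closed. A $0$-candidate is any edge of weight above $p_c$. An $s$-candidate is also an $s'$-candidate for $0\le s'\le s$. By item 4 and (4), for $a\ge1$,

$$\mathbb E\,\#\{s\text{-candidates in }B(an_s)\text{ of weight at most }q_{s+d}\}\le Ca^22^{-d}.\tag{5}$$

### 2.3. Preliminary results

Let $D$ be a finite set or $\mathbb Z^2$. Let $\mathcal G(x,D)$ be the invasion from $x$, stopped when it first contains a vertex outside $D$. Let $\mathcal O(x,D)$ be the set of its edges whose weight exceeds $p_c$ and all weights invaded later. Let $h(x,D)$ be the largest weight in $\mathcal O(x,D)$, or $p_c$ if this set is empty. We omit $D$ when $D=\mathbb Z^2$.

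Thus $h(x,D)$ is the larger of $p_c$ and the least level at which $x$ is joined to $D^c$ (to infinity, if $D=\mathbb Z^2$). If $h=h(x,D)>p_c$, the invasion fills the $h$-open cluster of $x$ and then crosses the edge of weight $h$. From then on it is the invasion from the far endpoint of that edge, and it never returns to the cluster. Iterating this description gives all ponds and outlets.

**LEMMA 2.1.** *Let $\gamma\subset D$ be a circuit.*

(a) *If $y\in\mathcal G(x,D)$, then $\mathcal O(y,D)$ consists of the members of $\mathcal O(x,D)$ invaded after $y$.*

(b) *Suppose $\gamma$ is $p_c$-open. Then $\mathcal O(y,D)$ and $h(y,D)$ are the same for all $y\in\gamma$, and depend only on the weights outside $\gamma$. Call them $\mathcal O(\gamma,D)$ and $h(\gamma,D)$. The edges of $\mathcal O(\gamma,D)$ lie outside $\gamma$, and for $x$ inside $\gamma$,*
$$\mathcal O(x,D)=\{e\in\mathcal O(x,\operatorname{int}\gamma):\tau_e>h(\gamma,D)\}\cup\mathcal O(\gamma,D).$$

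(c) *Suppose $\tau'=\tau$ outside $\gamma$ and $\gamma$ is $p_c$-open in $\tau'$. Then $\mathcal O'(\gamma,D)=\mathcal O(x,D)$ for some $x\in\gamma$, where primes refer to $\tau'$.*

**PROOF.** All vertices of a pond have the same level, pond and outlet. This gives (a), and (b) follows because $\gamma$ lies in one pond.

For (c), choose a path from $\gamma$ to $D^c$, running outside $\gamma$, whose maximal weight $h$ is least. Let $x$ be its starting point. If $h\le p_c$, both sets are empty. Otherwise both begin with the edge of weight $h$ on this path. Its far endpoint has level below $h$. The invasion from that endpoint therefore avoids $\gamma$, and is the same in both configurations. □

**LEMMA 2.2.** *Let $\gamma$ be the origin or a $p_c$-open circuit. Let $D$ be $\mathbb Z^2$ or the interior of a larger $p_c$-open circuit, and let $e\in\mathcal O(\gamma,D)$. Then $e^*$ lies on a dual circuit all of whose weights are at least $\tau_e$. If $|e|\ge2n_s$ and no member of $\mathcal O(\gamma,D)$ within distance $2n_s$ of $e$ has weight above $q_s$, then $e$ is an $s$-candidate.*

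**PROOF.** The circuit is the outer boundary of the union of the ponds preceding $e$, and it supplies the closed arms. One open arm runs forward from $e$ with weights below $\tau_e$. The other runs back through the ponds. Each weight on it is at most the weight of an outlet already passed on the way back, so it is $q_s$-open up to distance $n_s$. An arm that reaches one of the two open circuits is continued along it. □

The next lemma extends Corollary 6.2 of [6] from one defect to any number.

**LEMMA 2.3.** *There are $C_0\ge4$ and $c>0$ with the following property. Let $r$ be large, $k\ge1$ and $\rho=C_0r\lceil\sqrt k\rceil$. With probability at least $c^k/k!$, the outermost $p_c$-open circuit $\gamma$ in $\mathrm{Ann}(\rho,2\rho)$ and the innermost one $\gamma'$ in $\mathrm{Ann}(4\rho,8\rho)$ exist, and $\mathcal O(\gamma,\operatorname{int}\gamma')$ consists of exactly $k$ edges, all with weights in $((p_c+p_r)/2,p_r)$.*

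**PROOF.** Tile the plane by translates of $B(r)$, called cells. There are $O(k)$ cells in $B(8\rho)$. For large $C_0$, there is a path $\Pi$ of cells crossing $\mathrm{Ann}(\rho,8\rho)$ that snakes through $\mathrm{Ann}(2\rho,4\rho)$ without coming near itself. We choose it so that the remaining cells of the latter annulus are connected, and so that its vertical stretches in that annulus contain $k$ well-separated cells.

Choose an edge $e_m$ in the central quarter of the $m$th such cell, and require the event of item 5 there. Then require $O(k)$ crossings of rectangles with sides of order $r$:

- $p_c$-open crossings in $\Pi$ that join the vertical arms into a path through $e_1,\dots,e_k$ across $\mathrm{Ann}(\rho,8\rho)$;
- $p_c$-open crossings that form the two circuits;
- $p_r$-closed crossings in the cells of $\mathrm{Ann}(2\rho,4\rho)$ off $\Pi$ that connect all the horizontal arms.

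By item 5, this has probability at least $(c\pi_4(r))^k$. Independently, require $p_r>\tau_{e_1}>\dots>\tau_{e_k}>(p_c+p_r)/2$.

Each $e_m^*$ now completes an otherwise $p_r$-closed circuit separating $\gamma$ from $\gamma'$. Hence $\mathcal O(\gamma,\operatorname{int}\gamma')=\{e_1,\dots,e_k\}$. In particular, different choices of the edges give disjoint events. Sum over the $(cr^2)^k$ choices and use item 4. □

## 3. Proof of Theorem 1.3

### 3.1. Upper bound

An *$s$-box* is a square $wn_s(v+[0,1)^2)$ with $v\in\mathbb Z^2$. For a box $Q$, let $aQ$ be the concentric square $a$ times as large.

**LEMMA 3.1.** *There is $\varepsilon>0$ such that, for every $s\ge0$ and every $s$-box $Q$,*
$$\mathbb E\exp\Big(\varepsilon\sum_{s\text{-candidates }e\in Q}(1+t(e)-s)\Big)\le2.$$

**PROOF.** For $s=0$ this follows from (4). Let $s\ge1$, and let $S$ be a set of $k$ edges of $Q$. Put $S_{-1}=S$, and let $S_{m+1}$ be a maximal subset of $S_m$ with mutual distances at least $2^{m+1}$. Every point of $S$ is at distance less than $2^{m+1}$ from $S_m$. One point, the root, belongs to every $S_m$, and we set $m(\text{root})=\infty$. Every other point $x$ has a last index $m(x)$ with $x\in S_{m(x)}$, and a parent in $S_{m(x)+1}$ within distance $2^{m(x)+1}$.

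For $x\in S_m$ and $10\le m\le\log_2n_s$, consider the annulus with center $x$ and radii $2^{m-4}$ and $2^{m-3}$. Discard it if some $y\in S$ has $2^{m-5}\le|y-x|\le2^{m-2}$.

The retained annuli avoid $S$, and they are disjoint. Indeed, suppose the annuli of $(x,m)$ and $(y,m')$ meet, with $y\ne x$ and $m'\le m$. Then $2^{m'}\le|x-y|\le2^{m-2}$. Hence $|x-y|\ge2^{m-4}-2^{m'-3}\ge2^{m-5}$, and $(x,m)$ was discarded.

At most $7k$ annuli are discarded. To see this, replace the offending point $y$ by a point $y'\in S_{m-7}$ at distance less than $2^{m-6}$. Then $0<|y'-x|<2^{m-1}$, so $m-7\le m(y')<m$. Moreover, $y'$ and $m$ determine $x$.

Merge consecutive retained annuli and apply item 4. Given the weights on $S$, all its edges have the required arms with probability at most
$$C^k\prod_{x\in S}\pi_4(2^{m(x)}\wedge n_s).$$
The set $S$ can be recovered from a plane tree with $k$ vertices, the position of the root, and the displacements from parents. There are at most $4^k$ such trees. By item 4, the sum of $4^m\pi_4(2^m\wedge n_s)$ over $2^m\le2wn_s$ is at most $C/(q_s-p_c)$. So the sum of the above bounds over all $S$ of size $k$ is at most $(C/(q_s-p_c))^k$.

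Finally, write the exponential as $\prod_e(1+g(\tau_e))$ and expand. By (4), $\int_{p_c}^{q_s}g\le C\varepsilon(q_s-p_c)$ for small $\varepsilon$. The expectation is therefore at most $\sum_k(C\varepsilon)^k$. □

Let $\Gamma_s$ be the union of all $q_s$-closed circuits. It increases with $s$ and is empty for $s\le0$. Let $\mathcal B_s$ be the set of $s$-boxes that meet it, and put $a_s=|\mathcal B_s|$.

For $s\ge1$, call an $s$-box $Q$ *active* if $3Q$ meets $\Gamma_s\cup\{0\}$. No $0$-box is active. The parent of an active box is active. Thus each edge $e$ lies in a largest inactive box, which we call a *leaf*. Let $s(e)$ be its scale. Note that $s(e)\le u$ if $e$ lies in $B(n_u)$.

Let $\mathcal Y$ be the set of edges $e$ that are $s(e)$-candidates. By Lemma 2.2, *every outlet belongs to $\mathcal Y$*. Put
$$W(i,j)=\sum_{e\in\mathcal Y:\ s(e)\le j,\ t(e)\ge i}(1+t(e)-s(e)).$$

**LEMMA 3.2.** *For $0\le i\le j$ and $y\ge0$,*
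$$\mathbb P\big(a_i+\dots+a_j+W(i,j)\ge y\big)\le C^{\ell+1}e^{-cy}.$$

**PROOF.** We first bound $a_i+\dots+a_j$. A set $\mathcal B_s$ of size $a$ becomes connected, allowing diagonal steps, after adding $O(a)$ boxes along the positive axis. So there are at most $C_1^a$ such sets, with $C_1$ absolute.

Call $Q\in\mathcal B_s$ *new* if $0\notin9Q$ and, when $s>i$, the square $7Q$ avoids $\Gamma_{s-1}$. If $0\notin9Q$ and $7Q$ meets $\Gamma_{s-1}$, then $9Q$ contains at least $\kappa/2$ boxes of $\mathcal B_{s-1}$. For large $\kappa$, at most $81+a_{s-1}/2$ boxes of $\mathcal B_s$ are therefore not new, and at most $81$ when $s=i$. So if $\sum a_s=y$, there are at least $y/2-81(\ell+1)$ new boxes.

New boxes of different scales have disjoint triples. Hence a sixteenth of the new boxes have mutually disjoint triples. Each of these triples contains a $q_s$-closed path from $Q$ to its boundary, which has probability at most $Ce^{-cw}$ by item 2. For large absolute $w$, a union bound gives
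$$\mathbb P\Big(\sum_{s=i}^ja_s\ge y\Big)\le C^{\ell+1}e^{-y}.\tag{6}$$

Next let $W'(i,j)$ be the part of $W(i,j)$ with $s(e)\ge i$. The sets $\mathcal B_i,\dots,\mathcal B_{j+1}$ determine the leaves of scales $i,\dots,j$. There are at most $C\sum_{s=i}^{j+1}(a_s+1)$ of these leaves.

Two leaves of scales $s$ and $s'\ge s+2$ are at distance at least $wn_{s'}/2$, because the first has an active parent and the second is inactive. Color the leaves by the parities of their scale and of their two coordinates. For a fixed family of leaves, candidate events in different leaves of one color are independent. Hölder's inequality, Lemma 3.1 and a union bound over families give
$$\mathbb P\Big(\sum_{s=i}^{j+1}a_s\le y',\ W'(i,j)\ge y\Big)\le C^{y'+\ell+1}e^{-\varepsilon y/8}.$$
Take $y'$ to be a small multiple of $y$. With (6), this proves the stated bound for $W'$.

Finally, an edge counted in $W(i,j)$ with $s(e)=s<i$ forces $W'(s,s)\ge i-s$. So, outside an event of probability $Ce^{-c\theta y}$, we have $W(i,j)\le W'((i-\theta y)\vee0,j)$. Take $\theta$ small. □

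**PROPOSITION 3.1.** *Let $0\le i\le j$, $n\ge0$ and $k=k_i+\dots+k_j$. Consider the event that, among the first $k$ outlets of weight at most $q_i$, exactly $k_t$ have weight in $I_t$ for $i\le t<j$, and the other $k_j$ lie in $B(n)$. Its probability is at most*
$$C^{\ell+1+(n/n_j)^2}\prod_{t=i}^j\frac{C^{k_t}}{k_t!}.$$

**PROOF.** Let $\mathcal Y'$ consist of the $j$-candidates in $B(n)$ and the edges $e\in\mathcal Y$ with $s(e)<j$ and $\tau_e\le q_i$. It contains the $k$ outlets in question. It is determined by comparing the weights with $p_c,q_0,\dots,q_j$. By Lemmas 3.1 and 3.2, $\mathbb Ee^{c|\mathcal Y'|}\le C^{\ell+1+(n/n_j)^2}$, so
$$\mathbb E\binom{|\mathcal Y'|}{k}\le C^{k+\ell+1+(n/n_j)^2}.$$

Fix a set $S$ of $k$ edges. Condition on the weights off $S$, and on which of the intervals cut out by $p_c,q_0,\dots,q_j$ contains each weight on $S$. We claim that there is at most one order in which $S$ can form the first $k$ outlets of weight at most $q_i$.

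Let $x_0$ be the far endpoint of the last outlet of weight above $q_i$, or the origin if there is none. It is a function of $(\tau_e\vee q_i)_e$, so it is determined by the conditioning. The next pond is an open cluster of $x_0$, at some level, in the lattice with $S$ removed. It touches exactly one edge of $S$, at exactly one endpoint. Such clusters are nested as the level varies. Hence the first outlet and its far endpoint $x_1$ are determined. The next pond is a cluster of $x_1$ that touches exactly one of the remaining edges of $S$, and the claim follows by induction.

Outlet weights decrease, so the weights on $S$ must follow this order. This has conditional probability at most $1/\prod k_t!$. Sum over $S\subset\mathcal Y'$. □

For the upper bound in Theorem 1.3, choose $j$ with $n_j\le n/\sqrt k<n_{j+1}$. If $\hat R_k<n$, the first $k$ outlets lie in $B(n)$. Summing Proposition 3.1 with $i=0$ over $k_0+\dots+k_j=k$ gives
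$$\mathbb P(\hat R_k<n)\le C^{j+k}(j+1)^k/k!.$$
Since $j\le k$ and $j+1\le C\log(n^2/k)$, the upper bound follows.

We record some consequences for later use. Call $t$ *$d$-calm* if $\Gamma_{t-d}\subset B(n_{t-1})$. In that case, all ponds whose outlets have weight above $q_{t-d}$ lie in $B(n_{t-1})$.

**COROLLARY 3.1.** *For every $z\ge0$ we have $\mathbb Ez^{M(i,j)}\le C(z)^\ell$. For all $\eta,\lambda>0$ and all sufficiently large $d$, the following hold outside an event of probability $Ce^{-\lambda\ell}$:*

(a) *at most $\eta\ell$ indices in $[i,j]$ are not $d$-calm;*

(b) *at most $\eta\ell$ outlets with weight in $(q_j,q_i]$ have $t(e)-s(e)\ge d$;*

(c) $\sum_{i\le t<j}(M_t-d)_+\le\eta\ell$.

**PROOF.** The first claim follows by summing Proposition 3.1. If $t$ is not $d$-calm, then $a_{t-d}\ge\kappa^{d-1}/(2w)$. So (a) and (b) follow from Lemma 3.2. For (c), Proposition 3.1 gives $\mathbb E\exp(\lambda'\sum(M_t-d)_+)\le C^\ell$ with $C$ independent of $\lambda'$, provided $d$ is large in terms of $\lambda'$. □

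### 3.2. Lower bound

Let $m$ be the largest integer with $m\le k$ and $8C_0n_m\lceil\sqrt k\rceil<n$. In the range of Theorem 1.3, $m\ge c\log(n^2/k)$. Put $k_0=\lceil k/m\rceil$, and apply Lemma 2.3 with $k_0$ defects and $r=n_t$ for each $t=1,\dots,m$. The annuli are disjoint, and by (4) the weights of the $t$th group lie in $I_t$.

Each event is determined by its two circuits $\gamma_t,\gamma_t'$ and the weights between them. Given these, the other weights are independent and uniform. With conditional probability at least $c^m$, each $\gamma_t'$ with $t<m$ is joined to $\gamma_{t+1}$ by a $p_c$-open path, and $\gamma_m'$ is joined to infinity by a $q_{m+1}$-open path. By Lemma 2.1(b), all $mk_0\ge k$ defects are then outlets, and $\hat R_k<n$. Hence
$$\mathbb P(\hat R_k<n)\ge c^m(c^{k_0}/k_0!)^m\ge(c'm/k)^k.\qquad\square$$

## 4. Renewal structure

### 4.1. Renewal scales

For $t\ge1$, let $\alpha_t$ be the innermost $p_c$-open circuit in $\mathrm{Ann}(n_t/2,n_t-1)$. Let $\beta_t$ be the outermost one in $\mathrm{Ann}(n_t,2n_t)$. Given these circuits, let $\varphi_t$ be the conditional probability that they are joined by a $p_c$-open path. By RSW, $\varphi_t\ge c_0>0$.

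Take extra independent uniform variables $\xi_t$. Let $J_t$ be the event that the two circuits exist and are so joined, and that $\xi_t\le c_0/\varphi_t$. It contains the event $J_t^\circ$ that the circuits exist, $\mathrm{Ann}(n_t/2,2n_t)$ has a $p_c$-open crossing, and $\xi_t\le c_0$. The event $J_t^\circ$ is decreasing in all variables and has probability at least $c$.

**DEFINITION 4.1.** The set $\mathcal R$ of *renewal scales* consists of $0$ and those $t\ge1$ for which:

(i) $J_t$ occurs;

(ii) all weights in $\mathcal O(0,\operatorname{int}\alpha_t)$ exceed $q_t$;

(iii) $\beta_t$ is joined to infinity by a $q_t$-open path.

The *past* at $t$ consists of $\alpha_t$, the weights on and inside it, and $(\xi_s)_{s<t}$. The *future* consists of $\beta_t$, the weights on and outside it, and $(\xi_s)_{s>t}$. At $t=0$ the past is trivial.

**LEMMA 4.1.** *Given $t\in\mathcal R$, the past and future are independent. The past determines $\mathcal R\cap[0,t]$ and $M(i,t)$ for $i<t$. The future determines $\mathcal R\cap[t,\infty)$, $M(t,j)$ for $j>t$, and $N(n)-M(0,t)$ for $n>2n_t$. Furthermore,*
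$$\mathbb P(t\in\mathcal R)\ge c,\qquad\mathbb P(t+1\in\mathcal R,\ M_t=1\mid t\in\mathcal R)\ge c,$$
$$\mathbb P(j\in\mathcal R,\ M(i,j)=0\mid i\in\mathcal R)\ge c\pi(n_i,n_j),$$
*and $\mathbb P(N(n)=M(0,t)\mid t\in\mathcal R)\ge c$ for $2n_t<n\le n_{t+2}$.*

**PROOF.** Given the past and future, the weights between the two circuits are independent and uniform. So $J_t$ has conditional probability exactly $c_0$ whenever the circuits exist. Condition (ii) belongs to the past and (iii) to the future. This proves independence. The future has its original law conditioned on the existence of $\beta_t$ and on (iii).

On $\{t\in\mathcal R\}$, Lemma 2.1(b) shows that the outlets of weight above $q_t$ form $\mathcal O(0,\operatorname{int}\alpha_t)$, and the others form $\mathcal O(\beta_t)$. For $s<t$, condition (iii) at $s$ reduces to a connection from $\beta_s$ to $\alpha_t$. For $s>t$, condition (ii) at $s$ concerns only $\mathcal O(\beta_t,\operatorname{int}\alpha_s)$. This gives the measurability statements.

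For the third inequality, intersect the following events and apply FKG: $\beta_i$ exists, $B(n_i)$ is joined to $\partial B(2n_j)$ by a $p_c$-open path, $J_j^\circ$ occurs, and $B(n_j)$ is joined to infinity by a $q_j$-open path. For $i=0$, start the path at the origin. The last inequality is proved in the same way, with a $p_c$-open path to $\partial B(n)$.

For the second inequality, insert one defect with weight in $I_t$ into this construction, using Lemma 2.3 with $r=n_t$. Such a defect forces (ii) at $t+1$ whatever the weights further in, so the first inequality follows too. The remaining cases, involving only the scales $0$ and $1$, have positive probability by explicit configurations. □

For $i<j$, define
$$\begin{aligned}g_z(i,j)&=\mathbb E[z^{M(i,j)};\ j\in\mathcal R\mid i\in\mathcal R],\\ F_z(i,j)&=\mathbb E[z^{M(i,j)};\ \mathcal R\cap(i,j)=\emptyset\mid i\in\mathcal R],\end{aligned}$$
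and put $g_z(i,i)=1$. For $z\ge0$ and $i\le t\le j$, Lemma 4.1 gives
$$g_z(i,j)\ge g_z(i,t)g_z(t,j),\qquad g_z(i,j)\ge c\pi(n_i,n_j)\ge c\kappa^{-\ell/2}.\tag{7}$$

The rest of this section proves the following estimate.

**PROPOSITION 4.1.** *For every $A$ there are $\delta,c,C>0$ such that, for $z\in[0,A]$ and $0\le i<j$,*
$$F_{z+\delta}(i,j)\le Ce^{-c\ell}g_z(i,j).$$

We may assume throughout that $A>1$ and $\ell$ is large.

### 4.2. Small values of $z$

**LEMMA 4.2.** *There is $z_1\in(0,1/2)$ such that $F_{2z_1}(i,j)\le Ce^{-c\ell}\pi(n_i,n_j)$.*

**PROOF.** We first define local variables that detect outlets of unusually small weight. Let $\mathcal A_u$ be the set of edges in $B(n_{u+1})$ but not in $B(n_u)$. For $u=0$, take all edges in $B(n_1)$.

For $d\ge1$, let $s$ be the largest index with $16dn_s\le n_u$, or $s=0$ if there is no such nonnegative index. Let $\mathcal L(u,d)$ be the event that $\mathcal A_u$ contains an $s$-candidate of weight at most $q_{u+d}$, or that $\mathrm{Ann}(n_u/2,2n_{u+1})$ contains a $q_s$-closed path of diameter at least $n_u/4$. By (5) and item 2, it has probability at most $Ce^{-cd}$. By Lemma 2.2, it occurs whenever some $\mathcal O(0,\operatorname{int}\alpha_t)$ contains an edge of $\mathcal A_u$ with weight at most $q_{u+d}$.

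Let $E_u$ be the largest $d$ for which $\mathcal L(u,d)$ occurs, or $0$ if there is none. Then $E_u$ has an exponential tail, and it depends only on $\mathcal A_{u-1}\cup\mathcal A_u\cup\mathcal A_{u+1}$.

Fix a small $\varepsilon>0$. By Corollary 3.1, there is $d$ such that all but $\varepsilon\ell$ indices in $[i,j]$ are $d$-calm, outside an event of probability $C\kappa^{-\ell}$. Suppose that this holds, and that
$$i\in\mathcal R,\qquad\mathcal R\cap(i,j)=\emptyset,\qquad M(i,j)\le\varepsilon\ell/(d+1).$$
Call $t\in[i+d,j)$ *quiet* if it is $d$-calm and no outlet has weight in $(q_{t+1},q_{t-d}]$. All but $3\varepsilon\ell$ indices in $[i,j)$ are quiet. They form at most $4\varepsilon\ell$ maximal runs.

Consider a run $[a,a')$. Let $x$ be the far endpoint of the last outlet of weight above $q_{a-d}$, or the origin if there is none. Then $x\in B(n_{a-1}+1)$ and $h(x)\le q_{a'}$. In particular, a $q_{a'}$-open path joins $B(n_a/2)$ to infinity.

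Let $t$ be the first index of the run at which $J_t$ occurs, and put $t=a'$ if there is none. If $t<a'$, conditions (i) and (iii) hold at $t$, so (ii) fails. Thus some $e\in\mathcal O(0,\operatorname{int}\alpha_t)$ has weight at most $q_t$. This edge is invaded after $x$, so its weight is at most $q_{a'}$. Since $i\in\mathcal R$, it lies in some $\mathcal A_u$ with $i\le u<t$. Therefore $[t,a')\subset[u,u+E_u)$.

Let $\mathcal V$ be the union of the intervals $[a,t)$, and let $\mathcal U$ be the set of the indices $u$ obtained in this way. Then no $J_t^\circ$ with $t\in\mathcal V$ occurs, $|\mathcal U|\le4\varepsilon\ell$, and
$$|\mathcal V|\ge\ell/3\quad\text{or}\quad\sum_{u\in\mathcal U}E_u\ge\ell/3.\tag{8}$$
The runs, $\mathcal V$ and $\mathcal U$ can be chosen in at most $e^{\theta(\varepsilon)\ell}$ ways, where $\theta(\varepsilon)\to0$ as $\varepsilon\to0$.

Fix such a choice, and delete from the runs all indices within distance $1$ of $\mathcal U$. For each remaining maximal interval $[b,b')$, the annulus $\mathrm{Ann}(n_b,n_{b'})$ has a $q_{b'}$-open crossing. There are $O(\varepsilon\ell)$ intervals and $O(\varepsilon\ell)$ omitted indices. By item 3, these crossings have joint probability at most $C^{\varepsilon\ell}\pi(n_i,n_j)$.

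In the first case of (8), FKG gives a further factor $e^{-c\ell}$. In the second case, the variables $E_u$, $u\in\mathcal U$, are independent of the crossings. They give a factor $C^{\varepsilon\ell}e^{-c\ell}$, by Hölder's inequality applied to residues modulo $3$. These constants do not depend on $\varepsilon$ or $d$. For small $\varepsilon$, the total is at most $Ce^{-c\ell}\pi(n_i,n_j)$.

Finally, choose $z_1$ so small that $(2z_1)^{M(i,j)}\le\kappa^{-\ell}$ whenever $M(i,j)>\varepsilon\ell/(d+1)$. □

By (7), this proves Proposition 4.1 for $z\le z_1$.

### 4.3. Coalescence

From now on $z\in[z_1,A]$, and all estimates are uniform in this range. Put $H=\max(A,1/z_1)$, $M=M(i,j)$ and $Z=Z(i,j)=\mathbb Ez^M$. Call an event *negligible* if
$$\mathbb E[z^M;\text{event}]\le Ce^{-c\ell}Z.$$
We have $Z\ge c^\ell$ by Lemma 4.1 and $\mathbb Ez^{2M}\le C^\ell$ by Corollary 3.1. So there is $\lambda_0$ such that $e^{-\lambda_0\ell}\le Z$, and such that every event of probability $Ce^{-\lambda_0\ell}$ is negligible, with $c=1$.

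Put $D_v=B(n_v-1)$. Let $\mathcal C(u,v)$ be the event that $\mathcal G(x,D_v)$ meets $\mathcal G(0,D_v)$ for every $x\in B(n_u)$. It persists when $u$ decreases or $v$ increases. By Lemma 2.1(a), on $\mathcal C(u,v)$,
$$\mathcal O(x,D)\text{ and }\mathcal O(0,D)\text{ agree outside }B(n_v)\quad\text{for }x\in B(n_u),\ D\supset D_v.\tag{9}$$

**LEMMA 4.3.** *Let $b$ be sufficiently large, and divide $[i,j]$ into $\lfloor\ell/b\rfloor$ blocks $[u,u+b]$ and a remainder. Outside a negligible event, at least $\ell/(2b)$ blocks satisfy $\mathcal C(u+1,u+b)$.*

**PROOF.** *Step 1: an estimate given the invasion.* Let $\mathcal F_u$ be generated by the weights in $B(n_u)$. Call $t$ *$d$-encircled* if $t>d$ and $\mathrm{Ann}(n_t,2n_t)$ contains a $q_{t-d}$-open circuit. These events are independent. For $t>d$, they fail with probability at most $Ce^{-c\kappa^d}$.

Call $[u,v]$ *$d$-bad* if $\mathcal C(u+1,v)$ fails although at least $(v-u)/2$ indices in $(u,v)$ are $d$-encircled. We claim that
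$$\mathbb P\big([u,v]\text{ is }d\text{-bad}\mid\mathcal F_u,\ \mathcal G(0,D_v)\text{ and its weights}\big)\le e^{-c(d)(v-u)}.\tag{10}$$
Reveal also the weights of all edges touching $\mathcal G=\mathcal G(0,D_v)$, and all weights in the annuli $\mathrm{Ann}(n_t,2n_t)$. The remaining weights are independent and uniform. By RSW, each encircled $t$ has probability at least $c(d)$, independently of the others, that no $q_{t-d}$-open path avoiding $\mathcal G$ crosses $\mathrm{Ann}(2n_t,4n_t)$.

Suppose this happens for one such $t$, and let $x\in B(n_{u+1})$. The invasion from $x$ first hits the open circuit at $t$. To cross $\mathrm{Ann}(2n_t,4n_t)$ while avoiding $\mathcal G$, it must then invade a $q_{t-d}$-closed edge. Before doing so it absorbs the whole circuit, which meets $\mathcal G$. Hence $\mathcal C(u+1,v)$ holds, and (10) follows.

Fix $d$ so large that, outside a negligible event, all but $\ell/10$ indices in $[i,j]$ are $d$-encircled. Then at most $\ell/(4b)$ blocks have fewer than $b/2$ encircled interior indices. It remains to prove that the event $\mathcal E$ of having at least $\ell/(5b)$ blocks that are $d$-bad is negligible.

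*Step 2: truncation.* Let $\eta>0$ be small in terms of $c(d)$ and $H$. For integers $K$ and $d_1$, put
$$\zeta_u=K\wedge\#\{e\in\mathcal O(0,D_u):\tau_e\in I_{u-d_1},\ e\text{ not in }B(n_{u-2d_1})\},$$
and $\Phi(u,v)=z^{\zeta_{u+1}+\dots+\zeta_v}$. The variable $\Phi(u,v)$ is determined by $\mathcal G(0,D_v)$ and its weights.

Let $M^K=\sum_{i\le t<j}(M_t\wedge K)$. By Corollary 3.1(c), we can choose $K$ so that $M-M^K\le\eta\ell$ outside an event of probability $Ce^{-\lambda_0\ell}$. Considering $z\le1$ and $z\ge1$ separately, we get $\mathbb Ez^{M^K}\le CH^{\eta\ell}Z$.

We have $\zeta_u=M_{u-d_1}\wedge K$ unless $u$ fails to be $(d_1-1)$-calm, or some outlet has $t(e)=u-d_1$ and $t(e)-s(e)\ge d_1$. By Corollary 3.1(a), (b), we can now choose $d_1$ so that
$$|\zeta_{i+1}+\dots+\zeta_j-M^K|\le\eta\ell+C$$
outside an event of probability $CH^{-K\ell}e^{-\lambda_0\ell}$. Consequently,
$$\mathbb E\Phi(i,j)\le CH^{2\eta\ell}Z,\qquad\mathbb E[z^M;\mathcal E]\le CH^{2\eta\ell}\,\mathbb E[\Phi(i,j);\mathcal E]+Ce^{-\ell}Z.\tag{11}$$

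*Step 3: the inner weights do not change the exponential rate.* Let $\overline m(u,v)$ and $\underline m(u,v)$ be the essential supremum and infimum of $\mathbb E[\Phi(u,v)\mid\mathcal F_u]$. They are, respectively, submultiplicative and supermultiplicative over consecutive intervals. So
$$\chi(m)=\sup_{u,z}\frac{\overline m(u,u+m)}{\underline m(u,u+m)}$$
is finite and submultiplicative. We show that $\nu=\lim m^{-1}\log\chi(m)$ is zero. In this step, constants may depend on $K$ and $d_1$.

Let $u<v<v'$ with $v-u$ large. Apply (10) with $d$ replaced by a value so large that fewer than $(v-u)/2$ encircled indices occur with probability at most $(eH^{2K})^{-(v-u)}$. Since $\mathcal C(u+1,v)\in\mathcal F_v$, we obtain
$$\mathbb E[\Phi(u,v');\ \mathcal C(u+1,v)^c\mid\mathcal F_u]\le2e^{-c(v-u)}\,\overline m(u,v)\,\overline m(v,v').$$

Now let $\tau$ have given weights $\omega$ in $B(n_u)$, and let $\omega'$ be any other choice of these weights. Independently, sample a configuration conditioned on $\omega'$ and on a $p_c$-open circuit in $\mathrm{Ann}(n_u,n_{u+1})$. Let $\gamma$ be the innermost such circuit. Let $\tau'$ equal this sample on and inside $\gamma$, and equal $\tau$ outside. Then $\tau'$ has the same law as the sample.

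If $\tau\in\mathcal C(u+1,v)$, Lemma 2.1(c) and (9) give $\zeta_t(\tau')=\zeta_t(\tau)$ for $t\ge v+2d_1$. The circuit has probability at least $c$, so
$$\mathbb E[\Phi(u,v');\ \mathcal C(u+1,v)\mid\omega]\le C^{v-u}\,\mathbb E[\Phi(u,v')\mid\omega'].$$
Adding the two bounds yields $\chi(m)\le C^{m'}+2e^{-cm'}\chi(m')\chi(m-m')$ for large $m'<m$. With $m'=\lfloor\theta m\rfloor$, this gives $\nu\le\max(\theta\log C,\nu-c\theta)$ for every $\theta\in(0,1)$. Hence $\nu=0$.

*Step 4: conclusion.* Sum over the possible sets of bad blocks, and condition block by block using (10) with the original $d$. This gives
$$\mathbb E[\Phi(i,j);\mathcal E]\le C\,(2\chi(b))^{\ell/b}\,e^{-c(d)\ell/5}\,\mathbb E\Phi(i,j).$$
By Step 3, $(2\chi(b))^{1/b}\to1$ as $b\to\infty$. So, by (11) and the choice of $\eta$, the event $\mathcal E$ is negligible for large $b$. □

### 4.4. Inserting renewal scales

**LEMMA 4.4.** *The event $\mathcal R\cap(i,j)=\emptyset$ is negligible.*

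**PROOF.** Fix $d\ge1$ so that, outside a negligible event, all but $\ell/100$ indices in $[i,j]$ are $d$-calm. We choose $d'>d$ and then $a$ below, and write $s'=s+a-d$.

*Step 1: rings.* For $s>d'$, let $\gamma_s^-$ be the outermost $p_c$-open circuit in $\mathrm{Ann}(n_s,2n_s)$. Let $\gamma_s^+$ be the innermost one in $\mathrm{Ann}(n_{s+a}/2,n_{s+a})$. Let $\mathcal K_s$ be the event that:

- both circuits exist, $J_{s'}$ occurs, and a $p_c$-open path joins $\beta_{s'}$ to $\gamma_s^+$;
- all weights in $\mathcal O(\gamma_s^-,\operatorname{int}\alpha_{s'})$ lie in $(q_{s'},q_{s-d'})$, and at least one exceeds $q_{s-d}$.

This event is determined by the *ring* at $s$, which consists of the two circuits, the weights on and between them, and $\xi_{s'}$. Call $s$ *marked* if $\mathcal K_s$ occurs and $\gamma_s^+$ is joined to infinity by a $q_{s'}$-open path. By Lemma 2.1(b), if $s$ is marked then $s'\in\mathcal R$.

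We check that $\mathbb P(\mathcal K_s)\ge c$. With some probability $c_1(d)>0$, the circuit $\gamma_s^-$ exists, $\mathrm{Ann}(2n_s,4n_s)$ contains a $q_{s-d}$-closed circuit, and $\mathrm{Ann}(4n_s,8n_s)$ contains a $p_c$-open circuit. Let $\gamma$ be the innermost circuit of the last kind. For large $d'$, a $q_{s-d'}$-open path crosses $\mathrm{Ann}(n_s,8n_s)$ with probability at least $1-c_1/4$. For large $a$, (5) shows that, with probability at least $1-c_1/4$, no $(s-d')$-candidate in $B(8n_s)$ has weight at most $q_{s'}$.

By Lemma 2.2, the set $\mathcal O(\gamma_s^-,\operatorname{int}\gamma)$ therefore has the required weights with probability at least $c_1/2$. This is determined by the weights on and inside $\gamma$. Outside $\gamma$, we add a $p_c$-open path to $\partial B(n_{s+a})$, the event $J_{s'}^\circ$ and the circuit $\gamma_s^+$, at bounded cost.

For each $s$, sample an independent ring conditioned on $\mathcal K_s$. *Inserting* it means overwriting the corresponding variables of $\tau$. Let $b\ge a$ be as in Lemma 4.3, and put $b_1=4b+d'$. For a set $S$ of indices with mutual distances at least $b_1$, let $\tau^S$ be the result of inserting all rings of $S$. Given a ring, the weights off it are independent and uniform. So $\tau^S$ has law $\mathbb P(\,\cdot\mid\bigcap_{s\in S}\mathcal K_s)$, whose density is at most $C^{|S|}$.

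*Step 2: good indices.* Let $K$ be a new large constant. Call $s\in[i+b_1,j-b_1]$ *good* if:

(G1) $s$ and $s+a$ are $d$-calm;

(G2) $\mathcal C(s+a,s+3b)$ holds;

(G3) at most $K$ outlets in $B(n_{s+3b})$ have weight at most $q_{s-d'}$;

(G4) in $\tau^{\{s\}}$, at most $K$ edges in $B(n_{s+3b})$ but not in $B(n_s)$ are $(s-d')$-candidates.

Outside a negligible event, there are at least $\ell/3$ good indices. Indeed, each block $[u,u+b]$ supplied by Lemma 4.3 gives (G2) for all $s\in[u-2b,u-b)$. Condition (G1) removes at most $\ell/50$ of these indices.

An outlet $e$ is counted in (G3) for at most $t(e)-s(e)+3b+d'+1$ values of $s$. The counts in (G3) thus sum to at most $CW(i,j)$. By Lemma 3.2, for large $K$, at most $\ell/100$ indices fail (G3) outside a negligible event. Failures of (G4) have bounded range of dependence, and each has probability at most $C/K$ by (5). The same conclusion therefore holds for them.

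*Step 3: the effect of an insertion.* Let $s$ be good, and use primes for the configuration after inserting its ring. Since $s+a$ is $d$-calm, no $q_{s'}$-closed circuit surrounds $\gamma_s^+$. So $s$ becomes marked, and $h'(\gamma_s^-)\in(q_{s-d},q_{s-d'})$. Since $s$ is $d$-calm, Lemma 2.1(b) gives
$$\mathcal O'(0)=\{e\in\mathcal O(0):\tau_e>h'(\gamma_s^-)\}\cup\mathcal O'(\gamma_s^-).\tag{12}$$

By Lemma 2.1(c), (G2) and (9), the sets $\mathcal O'(0)$ and $\mathcal O(0)$ agree outside $B(n_{s+3b})$. Inside that box, at most $K$ old outlets are missing from the first set in (12), by (G3). The second set has at most $K$ members there, by Lemma 2.2 and (G4). Hence $M$ changes by at most $K$.

The insertion also preserves the goodness of each $s_0\le s-b_1$. Conditions (G2) and (G4) are local, and (G3) persists by (12). For (G1), note that a $q_t$-closed circuit with $t\le s-d'$ cannot meet the inserted ring. Hence $\Gamma_t'\subset\Gamma_t$ for these $t$.

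Now let $S$ consist of $r$ good indices with mutual distances at least $b_1$. Inserting the rings from the outside in, we find that $|M(\tau^S)-M(\tau)|\le Kr$, and that every $s\in S$ is marked in $\tau^S$.

Conversely, suppose $t\in[i+b_1,j-b_1]$ is marked in $\tau^S$ and is at distance at least $b_1$ from $S$. We claim that $t$ is marked in $\tau$. Its ring is unchanged. If $S$ has no larger index, the outside of $\gamma_t^+$ is unchanged too. Otherwise let $s$ be the next index of $S$. In $\tau$, the $q_{t'}$-open cluster of $\gamma_t^+$ reaches $\partial B(n_s)$. If it were finite, its outer boundary would contradict the $d$-calmness of $s$. This proves the claim.

*Step 4: counting.* Let $\mathcal E$ be the event that $\mathcal R\cap(i,j)=\emptyset$ and at least $\ell/3$ indices are good. On $\mathcal E$, there are at least $\binom{\lceil\ell/(3b_1)\rceil}{r}$ sets $S$ as in Step 3.

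For each of them, $\tau^S$ lies in the following event $\mathcal M_S$: every index of $S$ is marked, and every marked index in $[i+b_1,j-b_1]$ is at distance less than $b_1$ from $S$. A configuration in some $\mathcal M_S$ has at most $2b_1r$ marked indices in that interval. So it lies in at most $2^{2b_1r}$ of these events. Therefore
$$\binom{\lceil\ell/(3b_1)\rceil}{r}\,\mathbb E[z^M;\mathcal E]\le H^{Kr}C^r\sum_S\mathbb E[z^M;\mathcal M_S]\le C_2^rZ.$$
Take $r=\lfloor\ell/(6b_1C_2)\rfloor$. The binomial coefficient is at least $(2C_2)^r$, so $\mathcal E$ is negligible. □

### 4.5. Proof of Proposition 4.1

Put $Z^*(i,j)=\mathbb E[z^{M(i,j)};\mathcal R\cap(i,j)=\emptyset]$. By Lemma 4.4, $Z^*\le Ce^{-c\ell}Z$. By Lemma 4.1, $F_z\le CZ^*$. Decomposing according to the first and last renewal scales in $(i,j)$ gives
$$Z(i,j)\le Z^*(i,j)+C\sum_{i<i'\le j'<j}Z^*(i,i')\,g_z(i',j')\,Z^*(j',j).$$
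Let $\psi(\ell)=\sup_{i,z}Z(i,i+\ell)/g_z(i,i+\ell)$, which is at most $C^\ell$. By (7),
$$\psi(\ell)\le Ce^{-c\ell}\psi(\ell)+C\sum_{x,y\ge1,\ x+y\le\ell}e^{-c(x+y)}\psi(x)\psi(y).$$
If $\nu=\limsup\ell^{-1}\log\psi(\ell)$ were positive, the right side would have exponential rate at most $\max(0,\nu-c)<\nu$. So $\nu\le0$, and $F_z\le Ce^{-c\ell}g_z$ for $z\in[z_1,A]$.

Finally, Hölder's inequality gives $F_{z+\delta}\le F_z^{1-\theta}F_{A+1}^\theta$ with $\theta=O(\delta)$. Also, $F_{A+1}\le C^\ell g_z$ by Corollary 3.1 and (7). Take $\delta\le z_1$ small, and combine this with Lemma 4.2. □

## 5. Proofs of Theorems 1.1 and 1.2

Define $T$ by $n_{T+1}\le n<n_{T+2}$, so that $T\asymp\log n$. For $0\le i<j\le T$, put
$$\begin{aligned}f_z(i,j)&=\mathbb E[z^{M(i,j)};\ \mathcal R\cap(i,j]=\{j\}\mid i\in\mathcal R].\end{aligned}$$
For $0\le i\le T$, put
$$\begin{aligned}f_z(i,T+1)&=\mathbb E[z^{N(n)-M(0,i)};\ \mathcal R\cap(i,T]=\emptyset\mid i\in\mathcal R],\\ v_z(i)&=\mathbb E[z^{N(n)-M(0,i)}\mid i\in\mathcal R],\end{aligned}$$
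and let $v_z(T+1)=1$. These are polynomials in $z$ with nonnegative coefficients. By Lemma 4.1,
$$v_z(i)=\sum_{j>i}f_z(i,j)v_z(j),\qquad v_z(0)=G_n(z).$$
For $z\ge0$, the same lemma gives $f_z(i,i+1)\ge c$, and hence $v_z(i)\ge c^{j-i}v_z(j)$. It also gives $v_z(i)\ge g_z(i,j)v_z(j)$ for $j\le T$.

**LEMMA 5.1.** *For $z\in[0,A]$ and $i<j\le T+1$,*
$$f_{z+\delta}(i,j)\,v_z(j)\le Ce^{-c(j-i)}v_z(i).$$

**PROOF.** For $j\le T$ this follows from Proposition 4.1. Let $j=T+1$, put $m=T-i$, and fix a small $\varepsilon>0$. Bounded $m$ is covered by the moment bounds of Section 3.

Suppose $z+\delta\le1$, and put $j'=T-\lceil\varepsilon m\rceil$. Then $N(n)\ge M(0,j')$ unless $\Gamma_{j'}$ leaves $B(n_T)$. By (6), that has probability at most $C\exp(-c\kappa^{\varepsilon m})$. Hence
$$f_{z+\delta}(i,T+1)\le F_{z+\delta}(i,j')+C\exp(-c\kappa^{\varepsilon m}).$$

Suppose $z+\delta>1$, and put $M'=(N(n)-M(0,T))_+$. Proposition 3.1 with both indices equal to $T$ gives $\mathbb P(M'\ge k)\le C^{k+1}/k!$. By the Cauchy–Schwarz inequality, for every $\lambda$,
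$$f_{z+\delta}(i,T+1)\le(z+\delta)^{\varepsilon m}F_{z+\delta}(i,T)+C(\lambda)e^{-\lambda m}.$$
In both cases, Proposition 4.1 and the lower bounds on $v_z(i)$ finish the proof. □

For $z\in[0,A]$, define a Markov chain on $\{0,\dots,T+1\}$, stopped at $T+1$, by
$$P(i,j)=f_z(i,j)v_z(j)/v_z(i).$$
It satisfies
$$P(i,j)\le Ce^{-c(j-i)},\qquad P(i,i+1)\ge c.\tag{13}$$
The first bound follows from Lemma 5.1. For the second, choose $m$ so that jumps longer than $m$ have probability at most $1/2$. Then
$$v_z(i)\le2\sum_{i<j\le i+m}f_z(i,j)v_z(j)\le Cv_z(i+1),$$
and we use $f_z(i,i+1)\ge c$.

Let $V(i,s)$ be the probability that the chain started at $i$ visits $s$. Then
$$|V(i,s)-V(i+1,s)|\le Ce^{-c(s-i)},\qquad s\ge i.\tag{14}$$
To see this, run independent copies from $i$ and $i+1$, always moving the one that is behind, and merge them when they meet. A round ends when the lagging copy reaches or passes the other. By (13), the new gap has a uniformly exponential tail, and a gap $g$ is closed exactly in the next round with probability at least $c^g$. So the number of rounds has an exponential tail, and so does the distance from $i$ to the meeting point.

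**PROOF OF THEOREM 1.1.** Fix $z\in[0,A]$ and a complex $z'$ with $|z'-z|\le\delta$. Since the coefficients are nonnegative,
$$|f_{z'}(i,j)-f_z(i,j)|\le\delta^{-1}|z'-z|\,f_{z+\delta}(i,j).$$
Put $y(i)=v_{z'}(i)/v_z(i)$. By Lemma 5.1,
$$y(i)=\sum_{j>i}P(i,j)y(j)+\epsilon(i),\qquad|\epsilon(i)|\le C|z'-z|\sum_{j>i}e^{-c(j-i)}|y(j)|.$$
Solving this recursion gives $y(i)=1+\sum_{s=i}^TV(i,s)\epsilon(s)$. Hence (14) yields
$$|y(i)-y(i+1)|\le C|z'-z|\sum_{j>i}e^{-c(j-i)}|y(j)|.\tag{15}$$

Choose $\eta\in(0,1/2)$ with $(1-\eta)^{-1}<e^{c/2}$. We show by backward induction that $|y(i)/y(i+1)-1|\le\eta$ when $|z'-z|$ is below a constant. If this holds for larger indices, then $|y(j)|\le(1-\eta)^{-(j-i-1)}|y(i+1)|$ for $j>i$. The right side of (15) is then at most $C'|z'-z||y(i+1)|$, which closes the induction.

Thus $G_n(z')/G_n(z)=y(0)$ is a product of $T+1$ analytic factors, each within $\eta$ of $1$. Also $c^T\le G_n(z)\le C^T$. After decreasing $\delta$, we obtain the zero-free region and the bound $|\Lambda_n|\le CT$. Cauchy's estimates then give $\mu_n(z),\sigma_n^2(z)\le CzT$.

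For $z>0$, let $\mathbb P^z$ be the measure with density $z^{N(n)}/G_n(z)$. Under it, $N(n)$ has mean $\mu_n(z)$ and variance $\sigma_n^2(z)$. By Lemma 4.1, the renewal scales in $[0,T]$, followed by $T+1$, form the chain $P$. Given the chain, $N(n)$ is a sum of independent increments, one for each step.

Consider a step from $i$ to $i+1\le T$. By Lemma 4.1, its increment is $0$ with probability at least $c$, and $1$ with probability at least $cz$. So its mean and variance are at least $cz$, and its characteristic function has modulus at most $e^{-cz\theta^2}$ for $|\theta|\le\pi$. By (13), there are at least $cT$ such steps outside an event of probability $Ce^{-cT}$. Therefore $\mu_n(z),\sigma_n^2(z)\ge czT$, and
$$|G_n(ze^{\mathrm i\theta})|\le CG_n(z)e^{-czT\theta^2},\qquad|\theta|\le\pi.\tag{16}$$

It remains to solve $\mu_n(z)=k$. The function $\mu_n$ is strictly increasing and vanishes at $0$. Fix a large $z$. We have $G_n(z)\ge z^m\mathbb P(\hat R_m<n)$, and Theorem 1.3 with $m$ a small multiple of $z\log n$ gives $\Lambda_n(z)\ge cz\log n$, with $c$ absolute. By convexity in $\log z$, we have $\mu_n(z)\ge\Lambda_n(z)/\log z$. Thus $\mu_n(A')\ge A\log n$ for some constant $A'$. Apply the preceding estimates on $[0,A']$. □

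**PROOF OF THEOREM 1.2.** We have $z\asymp k/T$ and $\sigma^2\asymp k$. Fourier inversion gives
$$\mathbb P(N(n)=k)=\frac{G_n(z)}{z^k}\,\mathbb P^z(N(n)=k),$$
$$\mathbb P^z(N(n)=k)=\frac1{2\pi}\int_{-\pi}^\pi\frac{G_n(ze^{\mathrm i\theta})}{G_n(z)}e^{-\mathrm ik\theta}\,d\theta.$$
Wherever $\Lambda_n(ze^{\mathrm i\theta})$ is defined, write the integrand as $e^{\phi(\theta)}$, where $\phi(\theta)=\Lambda_n(ze^{\mathrm i\theta})-\Lambda_n(z)-\mathrm ik\theta$. Then $\phi(0)=\phi'(0)=0$ and $\phi''(0)=-\sigma^2$. Fix a small $\varepsilon>0$.

Suppose $k\ge\varepsilon T$. The derivatives of $\phi$ are $O(k)$ on a fixed neighborhood of $0$, and (16) controls the rest of the integral. Expand to fourth order. The cubic term integrates to zero, so
$$\mathbb P^z(N(n)=k)=(2\pi\sigma^2)^{-1/2}(1+O(1/k)).$$
Stirling's formula gives (2).

Suppose $k<\varepsilon T$. The whole circle of integration now lies well inside the zero-free region. Put $\phi_0(\theta)=k(e^{\mathrm i\theta}-1-\mathrm i\theta)$. Since $z\Lambda_n'(z)=k$, the derivatives of $\phi-\phi_0$ are $O(z^2T)=O(k^2/T)$. In particular, $s=\sigma/\sqrt k=1+O(k/T)$. Put $\phi_1(\theta)=\phi_0(s\theta)$. Both $\phi$ and $\phi_1$ have real part at most $-ck\theta^2$ on $[-\pi,\pi]$, and
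$$\phi(\theta)-\phi_1(\theta)=a\theta^3+O(k^2\theta^4/T),\qquad a=O(k^2/T).$$
Moreover,
$$e^\phi-e^{\phi_1}=e^{\phi_1}(\phi-\phi_1)+O\big(e^{-ck\theta^2}|\phi-\phi_1|^2\big),\qquad e^{\phi_1(\theta)}-e^{\phi_1(-\theta)}=O\big(k|\theta|^3e^{-ck\theta^2}\big).$$
Use the last estimate for the cubic term. It follows that $\int(e^\phi-e^{\phi_1})=O(k^{-1/2}/T)$. On the other hand, Fourier inversion for the Poisson distribution gives
$$\frac1{2\pi}\int_{-\pi}^\pi e^{\phi_1(\theta)}\,d\theta=\frac{k^ke^{-k}}{s\,k!}+O(ke^{-ck}/T).$$
This proves (2).

For (3), note that $k\le\mathbb EN(n)$ exactly when $z\le1$. In that case,
$$\frac{\mathbb P(\hat R_{k+1}\ge n)}{\mathbb P(N(n)=k)}=\sum_{j\ge0}z^j\,\frac{\mathbb P^z(N(n)=k-j)}{\mathbb P^z(N(n)=k)}.\tag{17}$$
It suffices to consider sequences along which either $z\to0$ or $z$ stays bounded away from $0$. By (16) and (2), the ratios in (17) are bounded. So if $z\to0$, both (17) and $\Psi$ tend to $1$.

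Otherwise $k\asymp T$. The same Fourier inversion shows that the $j$th ratio is $e^{-j^2/(2\sigma^2)}(1+o(1))$, uniformly for $j\le K\sigma$, for each fixed $K\ge1$. By Chebyshev's inequality, the terms with $j>K\sigma$ contribute at most $C\sigma z^{K\sigma}/K^2$. The same bound holds for the corresponding terms of $\Psi$, while $\Psi\ge c\sigma z^\sigma$. Letting $K\to\infty$ proves the first case of (3). The second case is identical, with $k+j$ in place of $k-j$ and $z^{-j}$ in place of $z^j$. □

## References

[1] van den Berg, J., Járai, A. A. and Vágvölgyi, B. (2007). The size of a pond in 2D invasion percolation. *Electron. Comm. Probab.* **12** 411–420.

[2] Campanino, M. and Ioffe, D. (2002). Ornstein–Zernike theory for the Bernoulli bond percolation on $\mathbb Z^d$. *Ann. Probab.* **30** 652–682.

[3] Chayes, J. T., Chayes, L. and Newman, C. M. (1985). The stochastic geometry of invasion percolation. *Comm. Math. Phys.* **101** 383–407.

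[4] Damron, M. and Sapozhnikov, A. (2011). Outlets of 2D invasion percolation and multiple-armed incipient infinite clusters. *Probab. Theory Related Fields* **150** 257–294.

[5] Damron, M. and Sapozhnikov, A. (2012). Limit theorems for 2D invasion percolation. *Ann. Probab.* **40** 893–920.

[6] Damron, M., Sapozhnikov, A. and Vágvölgyi, B. (2009). Relations between invasion percolation and critical percolation in two dimensions. *Ann. Probab.* **37** 2297–2331.

[7] Garban, C., Pete, G. and Schramm, O. The scaling limits of the minimal spanning tree and invasion percolation in the plane. arXiv:1309.0269.

[8] Goodman, J. Exponential growth of ponds in invasion percolation on regular trees. arXiv:0912.5205.

[9] Grimmett, G. (1999). *Percolation*, 2nd ed. Springer, Berlin.

[10] Járai, A. A. (2003). Invasion percolation and the incipient infinite cluster in 2D. *Comm. Math. Phys.* **236** 311–334.

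[11] Kesten, H. (1963). On the number of self-avoiding walks. *J. Math. Phys.* **4** 960–969.

[12] Kesten, H. (1986). The incipient infinite cluster in two-dimensional percolation. *Probab. Theory Related Fields* **73** 369–394.

[13] Kesten, H. (1987). Scaling relations for 2D-percolation. *Comm. Math. Phys.* **109** 109–156.

[14] Kiss, D. (2014). Large deviation bounds for the volume of the largest cluster in 2D critical percolation. *Electron. Commun. Probab.* **19**.

[15] Nguyen, B. G. (1988). Typical cluster size for two-dimensional percolation processes. *J. Statist. Phys.* **50** 715–726.

[16] Nolin, P. (2008). Near-critical percolation in two dimensions. *Electron. J. Probab.* **13** 1562–1623.

[17] Nummelin, E. (1978). A splitting technique for Harris recurrent Markov chains. *Z. Wahrsch. Verw. Gebiete* **43** 309–318.

[18] OpenAI (2026). Square-lattice FK interfaces and nested loops for $1\le q<4$. Preprint, github.com/openai/math.
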